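\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb,geometry,enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\haar}{{\mathbf h}}
\newcommand{\PK}{{\mathbf p}}
\newcommand{\supp}{{\rm supp}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{{\bf \Large Strong unimodality for free multiplicative convolution on the unit circle}}
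\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A probability measure $\mu$ on the unit circle is freely strongly unimodal if $\mu\boxtimes\nu$ is unimodal whenever $\nu$ is. We prove four results on this property: (1) it is equivalent to a second order differential inequality for $\log|\Sigma_\mu|$, and it suffices to test it on step densities with at most four jumps; (2) apart from point masses, it forces full support and a first moment of modulus at most $\sqrt2-1$, and this bound is sharp; (3) the free normal distribution $\lambda_t$ has the property if and only if $t\ge4$, which solves a problem of Hasebe and Ueda with the exact threshold; (4) every $\boxtimes$-infinitely divisible distribution whose first moment has modulus at most $e^{-3}$ has the property, and so do all sufficiently high $\boxtimes$-powers of an arbitrary distribution. We also determine all initial distributions for which free unitary Brownian motion is eventually unimodal.
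\end{abstract}

\section{Introduction}

In probability theory, a distribution is called {\it strongly unimodal} if its convolution with every unimodal distribution is unimodal. Ibragimov \cite{I56} proved that a non-degenerate distribution on $\R$ is strongly unimodal if and only if it has a log-concave density. On the unit circle $\T$ the corresponding kernels are said to preserve periodic monotonicity, and they were described by Ruscheweyh and Salinas \cite{RS92}.

Hasebe and Ueda introduced {\it freely strongly unimodal} distributions by putting free convolution in place of classical convolution. The following negative results are known.
\begin{enumerate}[(1)]
\item {\bf The real line} \cite{HU18}: a freely strongly unimodal distribution with finite variance is a point mass.
\item {\bf The unit circle} \cite{HU19}: the free normal distribution $\lambda_t$, which is the law of free unitary Brownian motion at time $t$, is not freely strongly unimodal when $t>0$ is small.
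\item {\bf The positive half-line} \cite{HUW}: the analogue of (2) holds for free positive multiplicative Brownian motion and log-unimodality.
\end{enumerate}
The last problem in \cite{HU19} asks whether $\lambda_t$ is freely strongly unimodal for some $t>0$.

One family of positive examples can be read off from geometric function theory. Free and classical convolution with the Poisson kernel $\PK_r$ coincide, and the solution of the Goodman--Saff conjecture \cite{GS79} by Ruscheweyh and Salinas \cite{RS89} implies that they preserve unimodality for $r\le\sqrt2-1$. For general $\mu$, however, the map $\nu\mapsto\mu\boxtimes\nu$ is nonlinear and the classical theory does not apply.

In this paper we characterize freely strong unimodality on $\T$ and find the exact time at which $\lambda_t$ acquires it. We write $m(\mu)=\int_\T\xi\,\mu(d\xi)$, and $\haar$ for the normalized Haar measure. Point masses and $\haar$ are trivially freely strongly unimodal.

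\begin{theorem}\label{intro1} {\it (See Theorems \ref{thm:char}, \ref{thm:gap}, \ref{thm:support} and \ref{thm:normal} below.)}
Let $\mu$ be a probability measure on $\T$ which is neither a point mass nor $\haar$.
\begin{enumerate}[(1)]
\item {\bf Characterization}: $\mu$ is freely strongly unimodal if and only if $\mu\boxtimes\nu$ is unimodal for every unimodal $\nu$ whose density is a step function with at most four jumps. Equivalently, $\mu$ is unimodal and the function $d(w)=\log|\Sigma_\mu(\frac{w-1}{w+1})|$, $w=x+iy$, satisfies
\[
\partial_y^2d\ \ge\ M(w,d,\partial_yd)
\]
on the range of $1+2\psi_\mu$, where $M$ is the universal function \eqref{eq:M}.
\item {\bf Necessary conditions}: if $\mu$ is freely strongly unimodal, then $\supp(\mu)=\T$ and $|m(\mu)|\le\sqrt2-1$. The constant is sharp.
\item {\bf The threshold for $\lambda_t$}: for $t>0$, the measure $\lambda_t$ is freely strongly unimodal if and only if $t\ge4$. For $t\ge4$ so is $\rho\boxtimes\lambda_t$, where $\rho$ is any free convolution of unimodal or $\boxtimes$-infinitely divisible distributions.
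\end{enumerate}
\end{theorem}

Part (1) is the counterpart of Ibragimov's theorem: in spite of the nonlinearity, freely strong unimodality is a pointwise condition of second order. The function $M$ is the value of a finite-dimensional extremal problem, and we do not have a closed formula for it. The time $4$ in part (3) is also the time at which the support of $\lambda_t$ first covers $\T$ \cite{Bia97}.

By part (2), the first moment of a non-degenerate freely strongly unimodal distribution cannot be large. We also prove converses, which show that such distributions are abundant.

\begin{theorem}\label{intro2} {\it (See Theorems \ref{thm:ID}, \ref{thm:product} and Corollary \ref{cor:product} below.)}
There are absolute constants $c,C>0$ for which the following hold.
\begin{enumerate}[(1)]
\item {\bf Infinitely divisible distributions}: if $\mu$ is $\boxtimes$-infinitely divisible and $|m(\mu)|\le e^{-3}$, then $\mu$ is freely strongly unimodal.
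\item {\bf Two unimodal factors}: if $\mu$ and $\nu$ are unimodal and $|m(\mu)|,|m(\nu)|\le c$, then $\mu\boxtimes\nu$ is freely strongly unimodal, and in particular unimodal.
\item {\bf High powers}: for every $\mu$, the measure $\mu^{\boxtimes n}$ is freely strongly unimodal for all large $n$.
\item {\bf Eventual unimodality for $\mu\boxtimes\lambda_t$}: if $m(\mu)\neq0$, then $\mu\boxtimes\lambda_t$ is freely strongly unimodal for $t\ge C-2\log|m(\mu)|$. If $m(\mu)=0$ and $\mu\ne\haar$, then $\mu\boxtimes\lambda_t$ is never unimodal.
\end{enumerate}
\end{theorem}

In \cite{HU19}, eventual unimodality was obtained for symmetric measures supported in an open half circle, and it was shown to fail for $\frac12(\delta_1+\delta_{-1})$. Part (4) decides the question for every initial distribution. Parts (2) and (3) are false for classical convolution; see Remark \ref{rem:classical}.

Section \ref{sec2} collects known facts. In Section \ref{sec3} we express free convolution through Green functions, and in Section \ref{sec4} we reduce the failure of unimodality to a condition at a single point. Section \ref{sec5} contains the proofs of the main results.

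\section{Preliminaries in free probability theory}\label{sec2}

\subsection{Transforms and subordination}
Let $\D$ be the open unit disc and $\HH=\{w=x+iy:x>0\}$. For a probability measure $\mu$ on $\T$ put
\[
H_\mu(z)=1+2\psi_\mu(z)=\int_\T\frac{1+\xi z}{1-\xi z}\,\mu(d\xi),\qquad
\eta_\mu(z)=\frac{H_\mu(z)-1}{H_\mu(z)+1},\qquad z\in\D .
\]
By Herglotz's theorem, the functions $H_\mu$ are exactly the analytic maps $\D\to\HH$ with value $1$ at $0$. We have $\eta_\mu'(0)=m(\mu)$, and $|\eta_\mu(z)|<|z|$ for $z\neq0$ unless $\mu$ is a point mass. The Poisson kernel $\PK_r$, $0<r<1$, is given by $\eta_{\PK_r}(z)=rz$.

If $m(\mu)\ne0$, then $\Sigma_\mu(\zeta)=\eta_\mu^{-1}(\zeta)/\zeta$ is analytic near $0$, and $\Sigma_{\mu\boxtimes\nu}=\Sigma_\mu\Sigma_\nu$ for two such measures \cite{BV92}. The operation $\boxtimes$ is weakly continuous, $m$ is multiplicative, and $\mu\boxtimes\haar=\haar$. If $m(\mu)=m(\nu)=0$, then $\mu\boxtimes\nu=\haar$.

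We use subordination in the following form \cite{Bia98,BB07}. If $m(\mu)m(\nu)\ne0$, there are analytic maps $\omega_1,\omega_2\colon\D\to\D$ fixing $0$ such that
\begin{equation}\label{eq:sub}
\eta_{\mu\boxtimes\nu}=\eta_\mu\circ\omega_1=\eta_\nu\circ\omega_2,\qquad
\omega_1(z)\omega_2(z)=z\,\eta_{\mu\boxtimes\nu}(z).
\end{equation}

\subsection{Infinitely divisible and free normal distributions}
A measure $\mu\ne\haar$ is $\boxtimes$-infinitely divisible if and only if $m(\mu)\ne0$ and $\Sigma_\mu=e^{u}$ with $u$ analytic in $\D$ and $\Re u\ge0$ \cite{BV92}. The free normal distribution is defined by
\[
\Sigma_{\lambda_t}(\zeta)=\exp\Big(\frac t2\cdot\frac{1+\zeta}{1-\zeta}\Big),
\]
so that $m(\lambda_t)=e^{-t/2}$. Its support is a proper arc for $0<t<4$ and is $\T$ for $t\ge4$ \cite{Bia97}. For every $\mu\neq\haar$, including the case $m(\mu)=0$, one has $\eta_{\mu\boxtimes\lambda_t}=\eta_\mu\circ\eta_t$ with an injective analytic map $\eta_t\colon\D\to\D$ fixing $0$; see \cite{Z15} or \cite[Section 2.3]{HU19}.

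\section{Univalent probability measures on the unit circle}\label{sec3}

\begin{definition}
A probability measure $\mu$ on $\T$ is {\it univalent} if $H_\mu$ is injective. We then put $\Omega_\mu=H_\mu(\D)$ and
\[
g_\mu(w)=-\log|H_\mu^{-1}(w)|\quad(w\in\Omega_\mu),\qquad g_\mu(w)=0\quad(w\in\HH\setminus\Omega_\mu).
\]
\end{definition}

Thus $g_\mu$ is the Green function of $\Omega_\mu$ with pole at $1$, and it is continuous on $\HH\setminus\{1\}$. For a point mass it equals $g_0(w)=\log|(w+1)/(w-1)|$. For every other univalent measure, $g_\mu<g_0$ on $\HH\setminus\{1\}$.

A univalent measure has $m(\mu)\ne0$, and $\Sigma_\mu$ is analytic and zero-free on $\eta_\mu(\D)$. Hence
\[
d_\mu(w):=\log\Big|\Sigma_\mu\Big(\frac{w-1}{w+1}\Big)\Big|=g_0(w)-g_\mu(w)
\]
is a nonnegative harmonic function on $\Omega_\mu$, with $d_\mu(1)=-\log|m(\mu)|$. Every $\boxtimes$-infinitely divisible $\mu\ne\haar$ is univalent, because $\eta_\mu(z)e^{u(\eta_\mu(z))}=z$ on $\D$. In particular $\lambda_t$ is univalent, and $d_{\lambda_t}(x+iy)=tx/2$.

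The next proposition is a geometric form of \eqref{eq:sub}. For $\mu=\lambda_t$ it corresponds to Zhong's description of the range of $\eta_t$ in \cite{Z15}.

\begin{proposition}\label{prop:green}
If $\mu$ and $\nu$ are univalent, then so is $\mu\boxtimes\nu$, and
\[
\Omega_{\mu\boxtimes\nu}=\{w\in\Omega_\mu\cap\Omega_\nu:\ g_\nu(w)>d_\mu(w)\},\qquad
g_{\mu\boxtimes\nu}=\max\{g_\mu+g_\nu-g_0,\,0\}.
\]
\end{proposition}

\begin{proof}
On $\Omega_\mu\cap\Omega_\nu$ define $\Phi(w)=H_\nu^{-1}(w)\Sigma_\mu(\frac{w-1}{w+1})$, so that $-\log|\Phi|=g_\nu-d_\mu$. By \eqref{eq:sub}, $H_{\mu\boxtimes\nu}$ takes values in $\Omega_\mu\cap\Omega_\nu$, and $\Phi(H_{\mu\boxtimes\nu}(z))=z$ off the zeros of $\eta_{\mu\boxtimes\nu}$, hence on $\D$. Therefore $\mu\boxtimes\nu$ is univalent and $\Omega_{\mu\boxtimes\nu}\subset\{|\Phi|<1\}$.

Conversely, let $w\ne1$ be such that $z:=\Phi(w)\in\D$. Put $z_1=H_\mu^{-1}(w)$ and $z_2=H_\nu^{-1}(w)$. The functions $k_\mu(\zeta)=\eta_\mu(\zeta)/\zeta$ and $k_\nu(\zeta)=\eta_\nu(\zeta)/\zeta$ are bounded by $1$, and we have $z_2=zk_\mu(z_1)$ and $z_1=zk_\nu(z_2)$. So $z_1$ is a fixed point of $\zeta\mapsto zk_\nu(zk_\mu(\zeta))$. By \eqref{eq:sub}, so is $\omega_1(z)$. This self-map of $\D$ is bounded by $|z|<1$, so it has at most one fixed point. Hence $\omega_1(z)=z_1$ and $H_{\mu\boxtimes\nu}(z)=w$.

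This proves the first formula, and the second one on $\Omega_\mu\cap\Omega_\nu$. Outside this set both sides of the second formula vanish, since $g_\mu,g_\nu\le g_0$.
\end{proof}

\begin{lemma}\label{lem:AB}
Let $\nu$ be univalent, $w=x+iy\in\Omega_\nu\setminus\{1\}$ and $z=H_\nu^{-1}(w)$. Put
\[
s=g_\nu(w)=-\log|z|,\qquad A=zH_\nu'(z),\qquad B=1+\frac{zH_\nu''(z)}{H_\nu'(z)},
\]
and let $\ell$ be a branch of $\log H_\nu^{-1}$ near $w$. Then $\ell'(w)=1/A$, $\ell''(w)=-B/A^2$, and
\begin{gather}
\partial_yg_\nu(w)=\Im\frac1A,\qquad \partial_y^2g_\nu(w)=-\Re\frac{B}{A^2},\label{eq:jets}\\
|A|\le\frac{x}{\sinh s},\qquad |B-\coth s|\le\frac{2}{\sinh s}.\label{eq:koebe}
\end{gather}
\end{lemma}

\begin{proof}
The identities follow from the chain rule and $g_\nu=-\Re\ell$. With $r=e^{-s}$, the first inequality is the Schwarz--Pick bound $(1-r^2)|H_\nu'(z)|\le2\Re H_\nu(z)$. The second is the classical bound
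\[
\Big|\frac{zf''(z)}{f'(z)}-\frac{2r^2}{1-r^2}\Big|\le\frac{4r}{1-r^2},\qquad |z|=r,
\]
for univalent functions $f$ on $\D$ \cite[Theorem 2.4]{D83}.
\end{proof}

\section{Unimodal probability measures on the unit circle}\label{sec4}

\begin{definition}
A probability measure on $\T=\R/2\pi\mathbb Z$ is {\it unimodal} if it has the form $p\delta_{\theta_1}+f(\theta)\,d\theta$, where $p\ge0$, $\theta_0\le\theta_1\le\theta_0+2\pi$, and $f$ is non-decreasing on $(\theta_0,\theta_1)$ and non-increasing on $(\theta_1,\theta_0+2\pi)$. A probability measure $\mu$ is {\it freely strongly unimodal} if $\mu\boxtimes\nu$ is unimodal for all unimodal $\nu$.
\end{definition}

Taking $\nu=\delta_1$ shows that a freely strongly unimodal measure is unimodal. A subset of $\C$ is called {\it vertically convex} if its intersection with each vertical line is connected or empty. We quote the following from Franz, Hasebe and Schlei{\ss}inger \cite[Lemma 2.11, Theorem 7.16, Remark 7.17]{FHS}; see also \cite[Section 4]{HU19}.

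\begin{lemma}\label{lem:FHS}
A probability measure $\mu\neq\haar$ on $\T$ is unimodal if and only if it is univalent and $\Omega_\mu$ is vertically convex. Weak limits of unimodal measures are unimodal.
\end{lemma}

Together with Proposition \ref{prop:green}, this gives a local criterion.

\begin{lemma}\label{lem:tangency}
Let $\mu$ and $\nu$ be univalent, and suppose that neither is a point mass.
\begin{enumerate}[(1)]
\item If $\mu\boxtimes\nu$ is not unimodal, then at some point $w\in(\Omega_\mu\cap\Omega_\nu)\setminus\{1\}$ we have
\begin{equation}\label{eq:tangency}
g_\nu=d_\mu,\qquad \partial_yg_\nu=\partial_yd_\mu,\qquad \partial_y^2g_\nu\ge\partial_y^2d_\mu .
\end{equation}
\item If \eqref{eq:tangency} holds at such a point with strict inequality, then $\mu\boxtimes\nu$ is not unimodal.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi=g_\mu+g_\nu-g_0$, with $\varphi(1)=+\infty$. This is a continuous map $\HH\to(-\infty,+\infty]$, and $E=\{\varphi>0\}$ is the domain $\Omega_{\mu\boxtimes\nu}$. In case (2) we have $w\pm i\epsilon\in E$ for small $\epsilon>0$, while $w\notin E$. So Lemma \ref{lem:FHS} applies.

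In case (1), there are two points of $E$ on a vertical line such that the segment between them is not contained in $E$. Join them by a simple polygonal arc in $E$ without vertical edges. The line cuts this arc into finitely many subarcs, whose chords cover the segment. Hence one subarc $\Gamma$, which meets the line only at its endpoints, has a chord not contained in $E$. Suppose that $\Gamma$ lies to the right of the line; the other case is treated in the same way.

Let $R\subset\HH$ be the closed Jordan region bounded by $\Gamma$ and its chord. The set $R\cap\{\varphi\le0\}$ is compact, nonempty and disjoint from $\Gamma$. Let $w$ be a point of this set with the largest real part. All points near $w$ with a larger real part belong to $R$, so $\varphi$ is positive at them. By continuity, $\varphi(w)=0$ and $\varphi(w+i\epsilon)\ge0$ for all small real $\epsilon$. Since $g_\mu,g_\nu<g_0$, the equality $\varphi(w)=0$ forces $g_\mu(w),g_\nu(w)>0$. Thus $w\in\Omega_\mu\cap\Omega_\nu$. Near $w$ the function $\varphi=g_\nu-d_\mu$ is smooth, and \eqref{eq:tangency} follows.
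\end{proof}

\begin{lemma}\label{lem:ideal}
Suppose that $\mu\boxtimes\nu$ is unimodal for every univalent $\nu$ which is not a point mass. Then $\rho\boxtimes\mu$ is freely strongly unimodal for every univalent $\rho$. In particular, $\mu$ is freely strongly unimodal.
\end{lemma}

\begin{proof}
Point masses are weak limits of rotated Poisson kernels, so the hypothesis extends to all univalent $\nu$. If $\nu\neq\haar$ is unimodal, then $\rho\boxtimes\nu$ is univalent by Lemma \ref{lem:FHS} and Proposition \ref{prop:green}. Hence $\mu\boxtimes\rho\boxtimes\nu$ is unimodal. The case $\nu=\haar$ is trivial.
\end{proof}

\section{Main results}\label{sec5}

The three parts of Theorem \ref{intro1} are proved in Sections \ref{sec5.1}--\ref{sec5.3}, and Theorem \ref{intro2} is proved in Sections \ref{sec5.4} and \ref{sec5.5}.

\subsection{Characterization of freely strong unimodality}\label{sec5.1}

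Let $\mathcal S$ be the set of unimodal probability measures whose density is a nonconstant step function with at most four jumps on $\T$. For $w\in\HH$ and $a,b\in\R$ define
\begin{equation}\label{eq:M}
M(w,a,b)=\sup\big\{\partial_y^2g_\nu(w):\ \nu\in\mathcal S,\ w\in\Omega_\nu\setminus\{1\},\ g_\nu(w)=a,\ \partial_yg_\nu(w)=b\big\},
\end{equation}
with $\sup\emptyset=-\infty$. If $d\nu/d\haar$ jumps by $c_k$ at $\theta_k$, then
\[
H_\nu(z)=1+\frac1{\pi i}\sum_kc_k\log(1-e^{i\theta_k}z).
\]
By \eqref{eq:jets}, the extremal problem \eqref{eq:M} therefore involves only elementary functions of $z$, $c_k$ and $\theta_k$.

\begin{theorem}\label{thm:char}
Let $\mu$ be neither a point mass nor $\haar$. The following are equivalent.
\begin{enumerate}[(1)]
\item $\mu$ is freely strongly unimodal.
\item $\mu\boxtimes\nu$ is unimodal for every $\nu\in\mathcal S$.
\item $\mu$ is unimodal, and $\partial_y^2d_\mu(w)\ge M(w,d_\mu(w),\partial_yd_\mu(w))$ for all $w\in\Omega_\mu$.
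\end{enumerate}
\end{theorem}

The idea is that \eqref{eq:tangency} involves only finitely many {\it linear} functionals of $\nu$. These can be handled by counting zeros, as in the theory of Chebyshev systems \cite{KS66}.

\begin{proof}
(1)$\Rightarrow$(2) is trivial.

(2)$\Rightarrow$(3): uniform distributions on arcs shrinking to $1$ belong to $\mathcal S$, so $\mu$ is unimodal by Lemma \ref{lem:FHS}. If the inequality fails at $w$, then some $\nu\in\mathcal S$ satisfies \eqref{eq:tangency} with strict inequality. By Lemma \ref{lem:tangency}, this contradicts (2).

(3)$\Rightarrow$(1): suppose that $\nu$ is unimodal and $\mu\boxtimes\nu$ is not. We can approximate $\nu$ weakly by unimodal step densities with at least five jumps. To do so, round its density down to finitely many values, spread its atom over a short arc ending at the mode, add a few small steps, and normalize. By Lemma \ref{lem:FHS} we may thus assume that $\nu$ has a step density $f_0$ with respect to $\haar$, with $N\ge5$ jumps. We identify densities with measures.

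Take $w$ as in Lemma \ref{lem:tangency}(1), and let $z=H_\nu^{-1}(w)\ne0$. Let $\mathcal K$ be the set of unimodal step probability densities $f$ with at most $N$ jumps such that
\[
f\le\max f_0,\qquad H_f(z)=w,\qquad H_f'(z)=H_\nu'(z).
\]
This set is compact in $L^1$ and contains $f_0$. Its elements are nonconstant because $w\neq1$, so they are univalent. By \eqref{eq:jets}, $g_f(w)$ and $\partial_yg_f(w)$ do not depend on $f\in\mathcal K$, while $\partial_y^2g_f(w)$ is a fixed nonconstant real affine function of the complex number $H_f''(z)$.

We claim that a density $f\in\mathcal K$ with $k\ge5$ jumps does not maximize $\partial_y^2g_f(w)$ over $\mathcal K$. The jumps divide $\T$ into $k$ arcs. By unimodality, the values of $f$ increase strictly along both routes from the lowest arc to the highest one. Hence we may vary slightly the positions of the $k$ jumps and the values on the other $k-2$ arcs, without losing unimodality or the bounds $0\le f\le\max f_0$. Consider the smooth map which sends these $2k-2$ parameters to
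\[
\Big(\int f\,d\haar,\ H_f(z),\ H_f'(z),\ H_f''(z)\Big)\in\R\times\C^3 .
\]
Suppose that its differential at $f$ is not surjective. Then there is a nonzero vector $(\beta,\beta_0,\beta_1,\beta_2)\in\R\times\C^3$ such that
\[
\Psi(\xi)=\beta+\Re\Big(\beta_0\frac{1+\xi z}{1-\xi z}+\beta_1\frac{2\xi}{(1-\xi z)^2}+\beta_2\frac{4\xi^2}{(1-\xi z)^3}\Big),\qquad \xi\in\T,
\]
vanishes at the $k$ jumps and has integral zero over each of the $k-2$ arcs. So $\Psi$ has at least $2k-2\ge8$ distinct zeros. But $|1-\xi z|^6\Psi(\xi)$ is a trigonometric polynomial of degree at most $3$, and therefore $\Psi\equiv0$.

Now write $\bar\xi=1/\xi$ and regard $\Psi$ as a rational function. The three fractions above have poles of orders $1$, $2$ and $3$ at $\xi=1/z$, while their conjugates are regular there. Hence $\beta_2=\beta_1=\beta_0=0$ and then $\beta=0$, a contradiction. The map is thus a submersion at $f$. So we can move $H_f''(z)$ in any direction while keeping the other three quantities fixed, which proves the claim.

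Let $f_*$ be a maximizer. By the claim, $f_*\in\mathcal S$ and $f_0$ is not a maximizer. Consequently
\[
M(w,d_\mu(w),\partial_yd_\mu(w))\ge\partial_y^2g_{f_*}(w)>\partial_y^2g_\nu(w)\ge\partial_y^2d_\mu(w),
\]
which contradicts (3).
\end{proof}

\subsection{Necessary conditions for freely strong unimodality}\label{sec5.2}

We first bound the first moment, using two known facts. If $F$ is univalent on $\D$ and $F(\D)$ is vertically convex, then so is $F(r\D)$ for $r\le\sqrt2-1$ \cite{RS89}. For each $r\in(\sqrt2-1,1)$ there is such an $F$ for which $F(r\D)$ is not vertically convex \cite{GS79}.

\begin{theorem}\label{thm:gap}
If $\mu$ is freely strongly unimodal and is not a point mass, then $|m(\mu)|\le\sqrt2-1$. The bound is attained by $\PK_{\sqrt2-1}$.
\end{theorem}

\begin{proof}
Since $H_{\PK_r\boxtimes\nu}(z)=H_\nu(rz)$, the last statement follows from \cite{RS89} and Lemma \ref{lem:FHS}.

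Suppose that $r=|m(\mu)|\in(\sqrt2-1,1)$. Since $\mu\neq\haar$ is unimodal, it is univalent. Take $F$ as in \cite{GS79} with $F(0)=0$, and let $g=-\log|F^{-1}|$ on $\Omega=F(\D)$. There are points $W_1,W_2,W_3\in\Omega$, in this order on a vertical line, such that $g(W_1),g(W_3)>-\log r\ge g(W_2)$. By the minimum principle, after a small common translation the three points are nonzero and
\begin{equation}\label{eq:three}
g(W_1),\,g(W_3)>-\log r>g(W_2).
\end{equation}

Let $\Omega^N$ be the component of $\Omega\cap\{|\Re W|<N\}$ containing $0$. These domains are simply connected and vertically convex, and they increase to $\Omega$. So for large $N$, \eqref{eq:three} also holds for the Green function $g^N$ of $\Omega^N$ with pole at $0$. Fix such an $N$. For $\epsilon<1/N$ we have $1+\epsilon\Omega^N\subset\HH$. By Herglotz's theorem and Lemma \ref{lem:FHS}, this domain is $\Omega_\nu$ for a unimodal $\nu$. Now
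\[
g_\nu(1+\epsilon W_j)=g^N(W_j),\qquad \lim_{\epsilon\to0}d_\mu(1+\epsilon W_j)=-\log r .
\]
For small $\epsilon$, Proposition \ref{prop:green} shows that $\Omega_{\mu\boxtimes\nu}$ contains $1+\epsilon W_j$ for $j=1,3$ but not for $j=2$. Hence $\mu\boxtimes\nu$ is not unimodal.
\end{proof}

Next we show that the support has no gap. The obstruction comes from the Cauchy distribution, as it does for the semicircle distribution in \cite{HU18}. Here it appears after magnifying $\Omega_\mu$ at a boundary point.

\begin{theorem}\label{thm:support}
If $\mu$ is freely strongly unimodal and is not a point mass, then $\supp(\mu)=\T$.
\end{theorem}

\begin{proof}
Suppose that $\supp(\mu)\ne\T$. Then $\mu\neq\haar$, so $\mu$ is univalent.

{\bf Step 1.} The function $H_\mu$ extends analytically across an arc of $\T$. On this arc it is purely imaginary, and $zH_\mu'(z)=-2\int|1-\xi z|^{-2}\mu(d\xi)\ne0$. Hence $\Omega_\mu$ contains a half-disc centered at some point $ib$, $b\in\R$. The functions $g_\mu$ and $d_\mu$ are positive and harmonic in a small such half-disc, and they vanish on its diameter. By reflection and Hopf's lemma, both extend smoothly to $ib$ and have positive $x$-derivative there. Their sum is $g_0$, so
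\[
0<\alpha:=\partial_xd_\mu(ib)<\gamma:=\partial_xg_0(ib)=\frac2{1+b^2}.
\]
For fixed $W\in\HH$ and $\epsilon\to0+$ we have $ib+\epsilon W\in\Omega_\mu$ and
\begin{equation}\label{eq:dlocal}
d_\mu(ib+\epsilon W)=\epsilon\alpha\Re W+O(\epsilon^2).
\end{equation}

Put $\tau=\alpha\gamma/(\gamma-\alpha)$, so that $\tau=\alpha(1+\tau/\gamma)$. The Cauchy density with scale $\tau$ is not log-concave. By Ibragimov's theorem and approximation, its convolution with some bounded, compactly supported unimodal density $k$ on $\R$ is not unimodal. This convolution has the density $u\mapsto\Re K(u+i\tau)$, where
\[
K(\zeta)=\frac i\pi\int_\R\frac{k(u)}{\zeta-u}\,du,\qquad\Im\zeta>0 .
\]
So there are $u_1<u_2<u_3$ and $l\in\R$ with
\begin{equation}\label{eq:cauchy}
\Re K(u_1+i\tau),\ \Re K(u_3+i\tau)>l>\Re K(u_2+i\tau).
\end{equation}

{\bf Step 2.} Let $z_0=(ib-1)/(ib+1)\in\T\setminus\{1\}$, and parametrize $\T$ by $\xi=\bar z_0e^{-i\theta}$, $|\theta|\le\pi$. For $0<\sigma<1/\sup k$ and small $\epsilon>0$ define
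\[
\nu=\Big(1-\epsilon+\frac{\sigma\epsilon^2}{2\pi}\Big)\delta_1+\epsilon\big(1-\sigma k(\theta/\epsilon)\big)\frac{d\theta}{2\pi},
\]
where $\delta_1$ is the point mass at $\xi=1$. The density has a single valley, on a short arc not containing $1$, and is constant elsewhere. Hence $\nu$ is a unimodal probability measure.

We have $H_{\delta_1}(z_0e^{i\epsilon\zeta})=ib-i\epsilon\zeta/\gamma+O(\epsilon^2)$. Moreover, at $z=z_0e^{i\epsilon\zeta}$ and $\theta=\epsilon u$, the kernel $(1+\xi z)/(1-\xi z)$ equals $i\cot(\epsilon(\zeta-u)/2)$. Therefore
\begin{equation}\label{eq:blowup}
\lim_{\epsilon\to0}\frac{H_\nu(z_0e^{i\epsilon\zeta})-ib}{\epsilon}=J_\sigma(\zeta):=1-ib-\frac{i\zeta}{\gamma}-\sigma K(\zeta)
\end{equation}
locally uniformly in $\Im\zeta>0$.

{\bf Step 3.} For small $\sigma$, the points
\[
W_j=J_0(u_j+i\tau)-\frac{\sigma\gamma l}{\gamma-\alpha},\qquad j=1,2,3,
\]
lie in this order on a vertical line in $\HH$. By the implicit function theorem, $J_\sigma(\zeta_j)=W_j$ for some $\zeta_j=u_j+i\tau+O(\sigma)$. Taking real parts, we get
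\[
\Im\zeta_j=\tau+\sigma\gamma\Re K(u_j+i\tau)-\frac{\sigma\gamma^2l}{\gamma-\alpha}+O(\sigma^2),\qquad
\alpha\Re W_j=\tau-\frac{\sigma\alpha\gamma l}{\gamma-\alpha}.
\]
Thus
\[
\Im\zeta_j-\alpha\Re W_j=\sigma\gamma\big(\Re K(u_j+i\tau)-l\big)+O(\sigma^2).
\]
By \eqref{eq:cauchy} we can fix $\sigma$ so that this is positive for $j=1,3$ and negative for $j=2$.

Put $w_j=ib+\epsilon W_j$ and let $\epsilon\to0$. By \eqref{eq:blowup} and Hurwitz's theorem, $w_j=H_\nu(z_0e^{i\epsilon(\zeta_j+o(1))})$. So $w_j\in\Omega_\nu$ and $g_\nu(w_j)=\epsilon(\Im\zeta_j+o(1))$. By \eqref{eq:dlocal} and Proposition \ref{prop:green}, for small $\epsilon$ the domain $\Omega_{\mu\boxtimes\nu}$ contains $w_1$ and $w_3$ but not $w_2$. Hence $\mu\boxtimes\nu$ is not unimodal.
\end{proof}

\subsection{Freely strong unimodality of $\lambda_t$}\label{sec5.3}

For free normal distributions the support condition is also sufficient.

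\begin{theorem}\label{thm:normal}
Let $t>0$. Then $\lambda_t$ is freely strongly unimodal if and only if $t\ge4$. If $t\ge4$, then $\rho\boxtimes\lambda_t$ is freely strongly unimodal for every univalent $\rho$.
\end{theorem}

\begin{proof}
For $t<4$ the support of $\lambda_t$ is a proper arc, and Theorem \ref{thm:support} applies.

Let $t\ge4$, and let $\nu$ be univalent and not a point mass. By Lemma \ref{lem:ideal} it suffices to show that $\lambda_t\boxtimes\nu$ is unimodal. Suppose that it is not. Take $w=x+iy$ from Lemma \ref{lem:tangency}(1), and let $z,s,A,B$ be as in Lemma \ref{lem:AB}. Since $d_{\lambda_t}=tx/2$, the relations \eqref{eq:tangency} and \eqref{eq:jets} give
\begin{equation}\label{eq:normal}
x=\frac{2s}{t}\le\frac s2,\qquad A\in\R\setminus\{0\},\qquad \Re B\le0 .
\end{equation}
By \eqref{eq:koebe} we have $\Re B\ge(\cosh s-2)/\sinh s$, so $\cosh s\le2$.

Put $\kappa=\coth s>1$. We first check that
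\begin{equation}\label{eq:numeric}
\frac s2<\frac{\kappa}{2\kappa^2-1}=\frac{\sinh2s}{3+\cosh2s}\qquad\text{for }0<s\le\log(2+\sqrt3).
\end{equation}
With $v=2s$, this says that
\[
\frac{4\sinh v-v(3+\cosh v)}{v^3}=\frac16-\sum_{n\ge2}\frac{2n-3}{(2n+1)!}\,v^{2n-2}
\]
is positive. The right-hand side is decreasing in $v$, so it is enough to verify \eqref{eq:numeric} at $s=\log(2+\sqrt3)$. There $s/2<0.66<0.69<2\sqrt3/5$, as required.

We now use the positivity of $\nu$. The Poisson kernel at radius $e^{-s}$ is $P=\sinh s/(\cosh s-\cos\theta)$. Direct differentiation gives
\[
Q:=\Big(\frac{\partial_\theta P}{P}\Big)^2=2\kappa P-P^2-1
\]
and
\begin{align*}
-\partial_sP&=P^2-\kappa P=\kappa P-1-Q,\\
\partial_\theta^2P&=-2P^3+3\kappa P^2-P=\kappa-(2\kappa^2-1)P+(2P+\kappa)Q .
\end{align*}
The function $V(s,\theta)=\Re H_\nu(e^{-s+i\theta})$ is an average of translates of $P$. At the point corresponding to $z$ we have $V=x$, $-\partial_sV=\Re A$ and $\partial_\theta^2V=-\Re(AB)$. Since $Q\ge0$ and $A$ is real, averaging gives
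\[
A\le\kappa x-1,\qquad -A\Re B\ge\kappa-(2\kappa^2-1)x .
\]
By \eqref{eq:normal} and \eqref{eq:numeric}, $x<\kappa/(2\kappa^2-1)<1/\kappa$. Hence $A<0$ and $-A\Re B>0$. So $\Re B>0$, contrary to \eqref{eq:normal}.
\end{proof}

By Proposition \ref{prop:green}, a free convolution of unimodal or $\boxtimes$-infinitely divisible measures is univalent or equal to $\haar$. This completes the proof of Theorem \ref{intro1}.

\subsection{Freely strong unimodality of infinitely divisible distributions}\label{sec5.4}

\begin{theorem}\label{thm:ID}
Let $\mu$ be $\boxtimes$-infinitely divisible with $|m(\mu)|\le e^{-3}$. Then $\mu$ is freely strongly unimodal, and so is $\rho\boxtimes\mu$ for every univalent $\rho$.
\end{theorem}

\begin{proof}
We may assume that $\mu\ne\haar$. Write $\Sigma_\mu(\frac{w-1}{w+1})=e^{U(w)}$, where $U$ is analytic on $\HH$. Then $\Re U>0$, $\Re U(1)\ge3$, and $d_\mu=\Re U$ on $\Omega_\mu$. Differentiating the Herglotz representation of $U$ on $\HH$ gives
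\begin{equation}\label{eq:U}
|U'(w)|\le\frac{\Re U(w)}x,\qquad |U''(w)|\le\frac{2\Re U(w)}{x^2}.
\end{equation}

Let $\nu$ be univalent and not a point mass, and suppose that $\mu\boxtimes\nu$ is not unimodal. Take $w$ from Lemma \ref{lem:tangency}(1), use the notation of Lemma \ref{lem:AB}, and put $L=\ell+U$. Since $g_\nu-d_\mu=-\Re L$ near $w$, the relations \eqref{eq:tangency} read
\begin{equation}\label{eq:L}
s=\Re U(w),\qquad L'(w)\in\R,\qquad \Re L''(w)\ge0 .
\end{equation}
Harnack's inequality for $\Re U\circ H_\nu$ gives $s\ge3\tanh(s/2)$. The function $s\coth(s/2)$ is increasing and is less than $2.95$ at $s=5/2$. So $s>5/2$, and hence $s/\sinh s<1/2$ and $\cosh s>6$. By \eqref{eq:koebe} and \eqref{eq:U},
\[
|AU'(w)|\le\frac s{\sinh s}<\frac12,\qquad
|B-A^2U''(w)-\coth s|\le\frac2{\sinh s}+\frac{2s}{\sinh^2s}<\frac{\coth s}2 .
\]
Thus $1+AU'(w)$ and $B-A^2U''(w)$ are nonzero, and their arguments lie in $(-\pi/6,\pi/6)$. It follows that $L'(w)\ne0$ and that
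\[
-\frac{L''(w)}{L'(w)^2}=\frac{B-A^2U''(w)}{(1+AU'(w))^2}
\]
has positive real part. This contradicts \eqref{eq:L}, and Lemma \ref{lem:ideal} finishes the proof.
\end{proof}

\subsection{Free products and eventual unimodality}\label{sec5.5}

Finally we drop infinite divisibility. Uniform convergence of the densities of long free products to that of $\haar$ was studied by Anshelevich, Wang and Zhong \cite{AWZ}. Unimodality requires an error which is small compared with the first moment of the product.

\begin{theorem}\label{thm:product}
There is an absolute constant $c\in(0,1/32]$ with the following property. Let $\mu=\mu_1\boxtimes\dots\boxtimes\mu_n$, where $a_j:=|m(\mu_j)|>0$. Put $r_j=1$ if $\mu_j$ is univalent, and $r_j=a_j/2$ otherwise. If
\begin{equation}\label{eq:product}
\prod_{i\ne j}a_i\le c\,r_j\qquad\text{for all }j,
\end{equation}
then $\mu$ is freely strongly unimodal.
\end{theorem}

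\begin{proof}
Put $m=m(\mu)$ and $a=|m|=\prod_ja_j$. Since $a\le c$, condition \eqref{eq:product} remains true if we add a univalent factor. So it suffices to prove that \eqref{eq:product} implies the unimodality of $\mu$.

By Landau's theorem, an analytic self-map of $\D$ which fixes $0$ and has derivative of modulus $a_j$ there is injective on $|z|<a_j/(1+\sqrt{1-a_j^2})$. So in both cases $\eta_{\mu_j}$ is injective on $|z|<r_j$. By Koebe's one-quarter theorem, $\Sigma_{\mu_j}$ is analytic on $|\zeta|<R_j:=a_jr_j/4$. Schwarz's lemma, applied to $\eta_{\mu_j}$ and to its inverse, gives $1\le|\Sigma_{\mu_j}|\le4/a_j$ there.

Let $u_j=\log(m(\mu_j)\Sigma_{\mu_j})$, with $u_j(0)=0$. Then $\log a_j\le\Re u_j\le\log4$. By \eqref{eq:product} we have $a\le4cR_j\le R_j/8$. The Borel--Carath\'eodory inequality, applied to $u_j$ and $-u_j$, gives
\[
|u_j(\zeta)|\le\frac{16a}{R_j}\min\{\log4,\,-\log a_j\},\qquad|\zeta|\le4a .
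\]
At most three indices satisfy $a_j<a^{1/4}$, and for the others $R_j\ge a_j^2/8\ge\sqrt a/8$. Hence $u=\sum_ju_j$ satisfies
\[
|u(\zeta)|\le192\,c\log4+128\sqrt a\,\log(1/a),\qquad|\zeta|\le4a .
\]
Since $a\le c$, this bound tends to $0$ with $c$, uniformly in $n$ and in the factors.

Near $0$, the inverse of $\eta_\mu/m$ is $F(\omega)=\omega e^{u(m\omega)}$. For small $c$ the function $F$ is uniformly close to the identity on $|\omega|<4$. By Rouch\'e's theorem, $\eta_\mu/m$ then extends analytically to $|z|<2$ and is uniformly close to the identity there. The same holds for
\[
\frac{H_\mu-1}{2m}=\frac{\eta_\mu/m}{1-\eta_\mu}.
\]
If $c$ is a sufficiently small absolute constant, Cauchy's estimates give $H_\mu'\neq0$ and $\Re(1+zH_\mu''/H_\mu')>0$ on $\D$. Therefore $H_\mu$ maps $\D$ injectively onto a convex domain, and $\mu$ is unimodal by Lemma \ref{lem:FHS}.
\end{proof}

\begin{corollary}\label{cor:product}
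Parts (2), (3) and (4) of Theorem \ref{intro2} hold with this $c$ and with $C=4\log(1/c)$.
\end{corollary}

\begin{proof}
Part (2) is trivial if one factor is $\haar$. Otherwise it is Theorem \ref{thm:product} with $n=2$ and $r_1=r_2=1$.

For part (3), put $a=|m(\mu)|$. If $a=1$, then $\mu$ is a point mass. If $a=0$, then $\mu^{\boxtimes n}=\haar$ for $n\ge2$. Otherwise $a^{n-1}\le ca/2$ for large $n$, which gives \eqref{eq:product}.

For part (4) with $a=|m(\mu)|>0$, apply Theorem \ref{thm:product} to $\mu\boxtimes\lambda_{t/2}\boxtimes\lambda_{t/2}$. It suffices that $e^{-t/2}\le ca/2$ and $ae^{-t/4}\le c$, and both hold for $t\ge C-2\log a$. If $m(\mu)=0$ and $\mu\ne\haar$, then $\eta_{\mu\boxtimes\lambda_t}=\eta_\mu\circ\eta_t$ is nonconstant and has derivative zero at $0$. So $\mu\boxtimes\lambda_t$ is neither $\haar$ nor univalent, and hence is not unimodal.
\end{proof}

\begin{remark}\label{rem:classical}
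For classical convolution $\circledast$ on $\T$ we have
\[
((1-\epsilon)\haar+\epsilon\mu)\circledast((1-\epsilon)\haar+\epsilon\nu)=(1-\epsilon^2)\haar+\epsilon^2\,\mu\circledast\nu .
\]
So any unimodal pair with a non-unimodal convolution, such as the one in \cite[Section 5.3]{HU19}, yields such pairs with arbitrarily small first moments. Also, no classical power of a measure with two atoms is unimodal.
\end{remark}

We end with two questions left open by the proofs.

\begin{problem}
Can the function $M$ be evaluated in closed form, and do three jumps suffice in Theorem \ref{thm:char}?
\end{problem}

\begin{problem}
What is the best constant in Theorem \ref{thm:ID}? By Theorem \ref{thm:normal}, it lies between $e^{-3}$ and $e^{-2}$.
\end{problem}

\end{document}
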